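\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\TT}{\mathbf T}
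\newcommand{\m}{\mathfrak m}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Sym}{\mathrm{Sym}^2\bar T}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\rel}{\mathrm{rel}}

\begin{document}

\title[Selmer groups of positive corank in a congruence class]{Anticyclotomic Selmer groups of positive corank in a congruence class: an exact comparison formula and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the anticyclotomic Selmer groups of congruent ordinary modular forms in arbitrary corank. When the $\mu$-invariants vanish, we show that $\lambda+2c+\delta$ is constant in a congruence class, where $\delta$ is the usual local term and $c$ is the error term of Hatley and Lei. No hypothesis on finite submodules is needed. For forms with large residual image we also prove a converse: every Iwasawa module of rank one with finite torsion which is allowed by duality and by a congruence modulo $p^m$ occurs for infinitely many forms. In particular the $\lambda$-invariant can be made zero without changing the local terms, so the Greenberg--Vatsal formula is false in corank one. Finally, we show that the $\lambda$-invariant is generically constant on a branch of a Hida family, but can jump.
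\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Greenberg and Vatsal \cite{GV}, extended to Hida families by Emerton, Pollack and Weston \cite{EPW}, the cyclotomic Iwasawa invariants of an ordinary modular form are governed by its residual representation. The vanishing of $\mu$ is shared by congruent forms, and $\lambda$ then changes by explicit local terms. The same is true over the anticyclotomic $\Z_p$-extension of an imaginary quadratic field $K$ as long as the Selmer groups are cotorsion. See \cite{PW,CKL} for the definite case, and \cite{LMX,Ngu} for the setting of Bertolini--Darmon--Prasanna.

Under the Heegner hypothesis, the dual $\X(f)$ of the Greenberg Selmer group has rank one. Hatley and Lei \cite{HL1} were the first to compare these modules for congruent forms $f$ and $g$. They corrected and improved their comparison of $\lambda$-invariants in \cite[Theorem 4.6]{HL2}, where it takes the form
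\begin{equation}\label{eq:HL}
\lambda(f)+c(f)=\lambda(g)+c(g).
\end{equation}
Here $c(f)$ is the number of generators over the coefficient ring of the cokernel of $\X(f)\to\X(f)^{**}$. It is assumed there that the levels are squarefree, that $p$ and the bad primes split in $K$, that $p$ is non-anomalous and large compared with the weights, and that neither $\X(f)$ nor $\X(g)$ has a non-zero finite submodule. The last property is known only under further hypotheses \cite{Ber,HL2}; see \cite{HLV} for a supersingular analogue. In \cite[Remark 4.8]{HL2}, Hatley and Lei raise the problem of computing $c$, and suggest that $c$ and $\lambda$ are constant on each branch of a Hida family.

One would like to remove both the hypotheses and the error term from \eqref{eq:HL}. We show that the first is possible and the second is not.
\begin{itemize}
\item Without any of the hypotheses just listed, we prove that
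\[
\lambda(f)+2c(f)+\delta(\Sigma_0,f)=\lambda(g)+2c(g)+\delta(\Sigma_0,g)
\]
whenever the $\mu$-invariants vanish (Theorem \ref{thm:lambda}). Here $\delta$ is the Greenberg--Vatsal local term, and our standing assumptions are those of Section \ref{sec:notation}. There is such a formula for each of the modified Selmer groups of \cite{HL1}.
\item Under hypothesis \textbf{(big)} of Section \ref{sec:converse}, $\X(f)$ is the cokernel of an alternating matrix, and a congruence modulo $p^m$ fixes this matrix modulo $p^m$. We prove that it fixes nothing more: every lift occurs to any given precision, and every lift whose cokernel has rank one and finite torsion occurs exactly (Theorem \ref{thm:converse}). Consequently, if $\X(f)$ has rank one and $\mu(f)=0$, then for every $m$ there are infinitely many $g\equiv f\pmod{p^m}$ with the same weight and local terms as $f$ and with $\lambda(g)=0$.
\item On a branch of a Hida family with rank one and $\mu=0$, the $\lambda$-invariant is constant outside a finite set (Proposition \ref{prop:generic}). We give an explicit branch of rank one on which it is not even locally constant (Theorem \ref{thm:jump}).
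\end{itemize}
We do not determine which modules with $\lambda>0$ occur exactly.

Section \ref{sec:modules} contains the commutative algebra, and Section \ref{sec:selmer} recalls the Selmer complexes of Nekov\'a\v r \cite{Nek}. The $\mu$- and $\lambda$-invariants are compared in Sections \ref{sec:mu} and \ref{sec:lambda}. Section \ref{sec:converse}, on the converse, is the main part of the paper. The presentation of Selmer modules by skew-Hermitian matrices is due to Mazur and Rubin \cite{MR}, and we construct ours with the admissible primes of Bertolini and Darmon \cite{BD}. We then deform the Galois representation \emph{together with} a family of cohomology classes, using Ramakrishna's lifting method \cite{Ram,CP,FKP} and a variant of the doubling argument of Khare, Larsen and Ramakrishna \cite{KLR}. The idea of moving a Cassels--Tate pairing by choosing Frobenius elements in a nilpotent extension appears, for quadratic twists, in the work of Smith \cite{Smi}. Hida families are treated in Section \ref{sec:hida}.

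\subsection{Notation and Assumptions}\label{sec:notation}

Let $p$ be an odd prime and $K$ an imaginary quadratic field of discriminant $-D_K$. Let $K_\infty=\bigcup K_n$ be its anticyclotomic $\Z_p$-extension, and $\gamma$ a topological generator of $\Gamma=\Gal(K_\infty/K)$. Let $\cO$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\varpi$ and residue field $k$. We put $\Lambda=\cO[[\Gamma]]$ and $\Omega=\Lambda/\varpi$. We write $\m$ for the maximal ideal of $\Lambda$, $\iota$ for its involution $\gamma\mapsto\gamma^{-1}$, and $\chi$ for the cyclotomic character.

By a \emph{form} we mean a $p$-ordinary newform $f\in S_{2r}(\Gamma_0(N))$ with $p\nmid N$ and coefficients in $\cO$, together with a stable lattice $T$ in the self-dual twist $V$ of its Galois representation. Thus $\rho_f:G_\Q\to\GL(T)$ has determinant $\chi$. Put $A=V/T$ and $\bar T=T/\varpi$, and let $\bar\rho$ be the residual representation. There is a $G_{\Q_p}$-stable sequence $0\to T'\to T\to T''\to0$, with inertia acting on $T'$ by $\chi^r$ and on $T''$ by $\chi^{1-r}$. These two characters are distinct modulo $\varpi$. We write $f\equiv g\pmod{\varpi^m}$ if there is a $G_\Q$-isomorphism $T_f/\varpi^m\cong T_g/\varpi^m$ respecting the filtrations.

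For a prime $v\nmid p$ of $K$, put $\Phi_v=H^1(I_v,T)_\tor$, so that
\begin{equation}\label{eq:Phi}
0\to T^{I_v}/\varpi\to\bar T^{I_v}\to\Phi_v[\varpi]\to0
\end{equation}
is exact. We consider the condition
\[
\textbf{(Tam}_v\textbf{)}\qquad H^0(K_v,\Phi_v)=0,
\]
which says that the Tamagawa factor at $v$ is a unit. It holds if $\rho_f|_{G_K}$ and $\bar\rho|_{G_K}$ have the same conductor at $v$. \emph{We always assume that $H^0(K,\bar T)=0$, and that {\rm\textbf{(Tam}$_v$\textbf{)}} holds for all $v\nmid p$ which are not split in $K/\Q$.} The second assumption is vacuous under the Heegner hypothesis.

\section{Results on $\Lambda$-modules}\label{sec:modules}

All $\Lambda$-modules in this section are finitely generated, and $\mu(M)$, $\lambda(M)$ are the invariants of $M_\tor$. Put $M^*=\Hom_\Lambda(M,\Lambda)$ and $M^\circ=\Hom_\Lambda(M,\Omega)$. These are free over $\Lambda$ and $\Omega$ respectively. The cokernel $T_2(M)$ of $M\to M^{**}$ is finite, and as in \cite[Definition 3.3]{HL2} we set
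\[
c(M)=\dim_kT_2(M)[\varpi]=\dim_kT_2(M)/\varpi .
\]
For $\Omega$-modules $U'\subset U$, write $[U:U']=\dim_kU/U'$. If $\mu(M)=0$, the map $M/\varpi\to M^{**}/\varpi$ has finite kernel, and its cokernel is $T_2(M)/\varpi$. Taking $\Omega$-duals gives
\begin{equation}\label{eq:c}
c(M)=[M^\circ:M^*/\varpi].
\end{equation}

\begin{lemma}\label{lem:transpose}
Let $B$ be a matrix over $\Lambda$, and put $M=\coker B$ and $M'=\coker B^t$. Then $\mu(M)=\mu(M')$. If this invariant vanishes, then
\[
\dim_kM[\varpi]=c(M'),\qquad \dim_k(M/\varpi)_{\Omega\text{-}\tor}=\lambda(M)+c(M)+c(M').
\]
\end{lemma}
\begin{proof}
The first claim follows from the Smith normal form over $\Lambda_{(\varpi)}$. We have $\ker B=M'^*$ and $\ker(B\bmod\varpi)=M'^\circ$. The snake lemma identifies the cokernel of $M'^*/\varpi\to M'^\circ$ with $M[\varpi]$, so \eqref{eq:c} gives the first formula. As in \cite[Proposition 3.2]{HL2}, the torsion submodule of $M/\varpi$ is an extension of $T_2(M)[\varpi]$ by $M_\tor/\varpi$. The last module has dimension $\lambda(M)+\dim_kM[\varpi]$.
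\end{proof}

Modules of rank one with finite torsion are determined by a finite quotient.

\begin{lemma}\label{lem:determinacy}
Let $M$ have rank one and finite torsion. There is an $e$ such that every module $M'$ of positive rank with $M'/\m^e\cong M/\m^e$ is isomorphic to $M$.
\end{lemma}
\begin{proof}
Choose $a\ge1$ with $\m^a\subset\Fitt_1(M)$, and let $e=4a$. By Nakayama's lemma $\m^a\subset\Fitt_1(M')$, so $M'$ has rank one. By Cramer's rule, multiplication by an element of $\Fitt_1$ on a module of rank one factors through a free module. Hence $u=\varpi^a$ and $v=(\gamma-1)^a$ kill $\mathrm{Ext}^1(M,-)$ and $\mathrm{Tor}_1(M',-)$.

If $U$ is a module with $U[u^2]=U[u]$, then every map $M\to U/u^2$ agrees modulo $u$ with a map $M\to U$. Indeed, the inclusion $u^2U\subset uU$ is isomorphic to multiplication by $u$ on $uU$, so it kills the obstruction in $\mathrm{Ext}^1(M,u^2U)$. This applies to $U=M'/v^2$, because $U[u^2]$ is a quotient of $\mathrm{Tor}_1(M',\Lambda/(u^2,v^2))$. It also applies to $U=M'$ with $v$ in place of $u$. Since $\m^e\subset(u^2,v^2)$, there is a surjection $M\to M'/(u^2,v^2)$. It agrees modulo $(u,v)$ with a map $M\to M'$, which is then surjective. By symmetry there is a surjection $M'\to M$, so both are isomorphisms.
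\end{proof}

Given signs $\varepsilon_1,\dots,\varepsilon_d$, let $\cA$ be the set of alternating $d\times d$ matrices $B$ over $\Lambda$ with $B_{ij}^\iota=\varepsilon_i\varepsilon_jB_{ij}$.

\begin{lemma}\label{lem:dense}
Let $B\in\cA$, and suppose that $\coker B$ has rank one and $\mu$-invariant zero. For every $m\geq1$, some $B'\in B+\varpi^m\cA$ has a cokernel of rank one with finite torsion.
\end{lemma}
\begin{proof}
Here $d$ is odd. Put $t=\gamma-\gamma^{-1}$ and introduce variables $w_{ij}$ for $i<j$. Let $W$ be the alternating matrix with $W_{ij}=w_{ij}$ if $\varepsilon_i=\varepsilon_j$, and $W_{ij}=tw_{ij}$ otherwise. Let $\Delta_i\in\Lambda[w]$ be the minor of $B+\varpi^mW$ which omits the $i$-th row and column. It is non-zero and involves no variable with index $i$. So a common prime factor of the $\Delta_i$ lies in $\Lambda$. For some $i$ the remaining indices can be matched in pairs of equal sign, and then $\varpi^{m(d-1)}$ is a coefficient of $\Delta_i$. So the common factor can only be $\varpi$. But $B$ has rank $d-1$ modulo $\varpi$, so some $\Delta_i$ is non-zero modulo $(\varpi,w)$.

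The $\Delta_i$ therefore generate an ideal of height at least two. By flatness, the same holds for the ideal $J$ which they generate in $\Lambda[[w]]=\cO[[w,t]]$. By Weierstrass preparation $\Lambda[[w]]/J$ is finite over $\cO[[w]]$, and it has smaller dimension. So $J$ contains a non-zero element of $\cO[[w]]$. Specialize the $w_{ij}$ in $\varpi\cO$ so that this element does not vanish. The resulting $B'$ has $\Fitt_1(\coker B')$ of finite index in $\Lambda$.
\end{proof}

\section{Selmer groups and Selmer complexes}\label{sec:selmer}

\subsection{Definitions}
Let $\cL=(\cL_v)_{v\mid p}$ with $\cL_v\in\{\emptyset,\mathrm{Gr},0\}$. Put $T_v^+=T$, $T'$ or $0$ accordingly, and let $A_v^+\subset A$ be the corresponding divisible submodule. Let $\Sel_\cL(K_\infty,A)$ consist of the classes in $H^1(K_\infty,A)$ which are unramified outside $p$ and vanish in $H^1(K_{\infty,w},A/A_v^+)$ for all $w\mid v\mid p$. We write $\X_\cL(f)$ for its Pontryagin dual, and $\mu_\cL(f)$, $\lambda_\cL(f)$, $c_\cL(f)$ for the invariants of this module. We omit $\cL$ when every $\cL_v$ is $\mathrm{Gr}$. The dual condition $\cL^*$ is obtained by exchanging $\emptyset$ and $0$.

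Let $\Sigma_0$ be a finite set of split primes $v\nmid p$ of $K$, containing those where \textbf{(Tam}$_v$\textbf{)} fails for one of the forms under discussion. Dropping the conditions above $\Sigma_0$ defines the non-primitive module $\X_\cL^{\Sigma_0}$. A prime $v\in\Sigma_0$ has a finite number $s_v$ of primes of $K_\infty$ above it \cite{Bri}. Let $d_v(f)$ be the multiplicity of $1$ as an eigenvalue of Frobenius on $T^{I_v}/\varpi$, and put
\[
\delta(\Sigma_0,f)=\sum_{v\in\Sigma_0}s_vd_v(f).
\]
Let $\TT=T\otimes_\cO\Lambda$, with the usual diagonal action of $G_K$. For $v\in\Sigma_0$ we have $H^0(K_v,\TT/\varpi)=0$, and $H^1(K_v,\TT)=\TT^{I_v}/(\mathrm{Frob}_v-1)$ is free of rank $s_vd_v(f)$ over $\cO$. By local duality, $H^2(K_v,\TT)$ is finitely generated over $\cO$.

\begin{lemma}\label{lem:weights}
For $w\mid p$, the group $H^0(K_{\infty,w},A/A_v^+)$ is finite.
\end{lemma}
\begin{proof}
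Let $\alpha$ be the unit root of the Hecke polynomial at $p$. It has complex absolute value $p^{r-1/2}$. The characters of $\Q_p^\times$ attached to $T'$ and $T''$ send $p$ to $\alpha^{\pm1}$ and are integral powers on $\Z_p^\times$. We must show that neither is trivial over $K_{\infty,w}$. If $p$ is not split, then $\Gal(K_{\infty,w}/\Q_p)$ has finite abelianization, while the characters have infinite order. If $p$ splits, write $v^h=(\pi)$. By reciprocity, $\pi/\bar\pi=p^h\bar\pi^{-2}\in K_v^\times$ has trivial image in $\Gamma$. Triviality of either character would give $\alpha^h=\bar\pi^{2j}$ with $j\in\Z$, contrary to the absolute values.
\end{proof}

\subsection{Selmer complexes}
Let $C_\cL^\str$ and $C_\cL^\rel$ be the Selmer complexes \cite[Chapter 6]{Nek} of $\TT$ over $K$ with the following local conditions. At $v\mid p$ we take $R\Gamma(K_v,T_v^+\otimes\Lambda)$. At $v\in\Sigma_0$ we take $0$ and $R\Gamma(K_v,\TT)$ respectively. Elsewhere we take the unramified condition. Put $Y_\cL=H^2(C_{\cL^*}^\str)$, and let a bar denote $\otimes^{\mathbf L}_\Lambda\Omega$. We suppress twists by $\iota$, which affect no numerical invariant.

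\begin{proposition}\label{prop:complexes}
\begin{enumerate}[(i)]
\item The complexes $C_{\cL^*}^\str$ and $C_\cL^\rel$ are represented by a matrix over $\Lambda$ and by its transpose, placed in degrees $1$ and $2$.
\item There is an exact sequence $0\to\X_\cL^{\Sigma_0}\to Y_\cL\to Z\to0$, where $Z$ is the sum over $v\mid p$ of the $H^2$ of the local conditions for $\cL^*$. The module $Z$ is finite.
\item There is an exact sequence
\[
0\to H^1(C_{\cL^*}^\str)\to H^1(C_{\cL^*}^\rel)\to\bigoplus_{v\in\Sigma_0}H^1(K_v,\TT)\to\X_\cL^{\Sigma_0}\to\X_\cL\to0 .
\]
\item The morphism $\bar C_\cL^\str\to\bar C_\cL^\rel$ and the map $Y_\cL/\varpi\to Z/\varpi$ depend only on $\Sigma_0$, $\cL$ and the filtered module $\bar T$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $v\nmid p$ outside $\Sigma_0$, the operator $\mathrm{Frob}_v-1$ is bijective on $\Phi_v\otimes\Lambda$ and on $\Phi_v[\varpi]\otimes\Lambda$. So the error term in the duality of unramified conditions \cite[\S7.6]{Nek} vanishes, and by \eqref{eq:Phi} the unramified condition commutes with reduction modulo $\varpi$. This gives (iv). The duality theorems of \cite[\S\S6.3, 8.9]{Nek} show that the complexes are perfect, that $C_\cL^\rel\cong R\Hom_\Lambda(C_{\cL^*}^\str,\Lambda)[-3]$, and that $Y_\cL$ is the Pontryagin dual of the extended non-primitive Selmer group of $A$. Modulo $\m$ the complexes have no $H^0$, since $H^0(K,\bar T)=0$, and by duality they have no $H^3$. This gives (i). The extended Selmer group is an extension of the usual one by $\bigoplus_{w\mid p}H^0(K_{\infty,w},A/A_v^+)$, so (ii) follows from local duality and Lemma \ref{lem:weights}. Finally, (iii) comes from the triangle $C^\str\to C^\rel\to\bigoplus_{v\in\Sigma_0}R\Gamma(K_v,\TT)$ and the fact that unramified classes over $K_{\infty,w}$ are trivial for $w$ above $\Sigma_0$.
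\end{proof}

\section{Variation of $\mu$-invariants}\label{sec:mu}

The following extends \cite[Theorem 4.3]{HL1}. In part (iii), nothing needs to be known in advance about the Selmer group of $g$.

\begin{theorem}\label{thm:mu}
Let $f\equiv g\pmod\varpi$.
\begin{enumerate}[(i)]
\item We have $\mu_\cL(f)=\mu_{\cL^*}(f)$.
\item If $\X_\cL(f)$ and $\X_\cL(g)$ have the same rank, then $\mu_\cL(f)=0$ if and only if $\mu_\cL(g)=0$.
\item If $\X(f)$ has rank at most one and $\mu(f)=0$, then $\X(g)$ has the same rank and $\mu(g)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
After localization at $(\varpi)$, we have $\X_\cL=Y_\cL$ and $C^\str_\cL=C^\rel_\cL$. So (i) follows from Lemma \ref{lem:transpose}. Let $s$ be the number of cyclic summands in the torsion submodule of $(\X_\cL)_{(\varpi)}$. Then $\rank_\Lambda\X_\cL+s=\rank_\Omega Y_\cL/\varpi$ is the same for $f$ and $g$, which proves (ii). For the Greenberg condition the localized complex is self-dual. Since $K_\infty/\Q$ is dihedral, the generalized Cassels--Tate pairing on the torsion of its $H^2$ is non-degenerate and alternating \cite[\S\S10.3, 10.7]{Nek}. Hence $s$ is even, which proves (iii).
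\end{proof}

\section{Variation of $\lambda$-invariants}\label{sec:lambda}

For two integers attached to a form, we write $a\approx b$ if $a-b$ depends only on $\Sigma_0$, $\cL$ and the filtered module $\bar T$.

\begin{lemma}\label{lem:cY}
If $\mu_\cL(f)=0$, then $c(Y_\cL)\approx c_\cL(f)$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:complexes}, $\X_\cL^*=(\X_\cL^{\Sigma_0})^*=Y_\cL^*$ and $\X_\cL^\circ=(\X_\cL^{\Sigma_0})^\circ$. The last module is the $\Omega$-dual of $\ker(Y_\cL/\varpi\to Z/\varpi)$. Hence the index of $Y_\cL^\circ$ in it is $\approx0$, and we conclude by \eqref{eq:c}.
\end{proof}

\begin{theorem}\label{thm:lambda}
Let $f\equiv g\pmod\varpi$ and suppose that $\mu_\cL(f)=\mu_\cL(g)=0$. Then
\[
\lambda_\cL(f)+c_\cL(f)+c_{\cL^*}(f)+\delta(\Sigma_0,f)=\lambda_\cL(g)+c_\cL(g)+c_{\cL^*}(g)+\delta(\Sigma_0,g).
\]
In particular, if $\X(f)$ has rank one and $\mu(f)=0$, then the same holds for $g$, and
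\[
\lambda(f)+2c(f)+\delta(\Sigma_0,f)=\lambda(g)+2c(g)+\delta(\Sigma_0,g).
\]
\end{theorem}
\begin{proof}
Put $Y'=H^2(C_\cL^\rel)$. The modules $H^1(C_{\cL^*}^\str)\subset H^1(C_{\cL^*}^\rel)$ are free, being kernels of matrices. By Proposition \ref{prop:complexes}(iii), their quotient is a free $\cO$-module of some finite rank $\nu$, and
\[
\lambda(Y_\cL)=\lambda_\cL(f)+\delta(\Sigma_0,f)-\nu .
\]
Consider the square of inclusions of $\Omega$-modules
\[
\begin{array}{ccc}
H^1(C_{\cL^*}^\str)/\varpi&\subset&H^1(C_{\cL^*}^\rel)/\varpi\\
\cap&&\cap\\
H^1(\bar C_{\cL^*}^\str)&\subset&H^1(\bar C_{\cL^*}^\rel).
\end{array}
\]
The top index is $\nu$ and the bottom index is $\approx0$. By Proposition \ref{prop:complexes}(i), Theorem \ref{thm:mu}(i) and \eqref{eq:c}, the left index is $c(Y')$ and the right index is $c(Y_{\cL^*})$. Hence $c(Y')\approx c(Y_{\cL^*})+\nu$. Lemmas \ref{lem:transpose} and \ref{lem:cY} now give
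\begin{align*}
0\approx\dim_k(Y_\cL/\varpi)_{\Omega\text{-}\tor}&=\lambda(Y_\cL)+c(Y_\cL)+c(Y')\\
&\approx\lambda_\cL(f)+\delta(\Sigma_0,f)+c_\cL(f)+c_{\cL^*}(f).
\end{align*}
This proves the first assertion. The second follows from it and Theorem \ref{thm:mu}(iii).
\end{proof}

\begin{corollary}\label{cor:finite}
Suppose that $\mu(f)=0$, that {\rm\textbf{(Tam}$_v$\textbf{)}} holds for all $v\nmid p$, and that $H^0(K_v,\bar T'')=0$ for $v\mid p$. Then $c(f)=\dim_k\X(f)[\varpi]$. In particular, $\X(f)$ has no non-zero finite submodule if and only if $c(f)=0$.
\end{corollary}
\begin{proof}
Take $\Sigma_0=\emptyset$. Then $C^\str=C^\rel$ and $Z=0$, and Lemma \ref{lem:transpose} applies.
\end{proof}

\begin{remark}
The proof of \eqref{eq:HL} uses the divisibility of $A^{I_v}$. For $v$ dividing a squarefree level, this holds exactly when $\bar\rho$ is ramified at $v$. In that case we may take $\Sigma_0=\emptyset$, and the assumption on finite submodules forces $c(f)=c(g)=0$. Theorem \ref{thm:lambda} then reduces to \eqref{eq:HL}.
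\end{remark}

\section{The Selmer modules which occur in a congruence class}\label{sec:converse}

Throughout this section we assume that $f$ satisfies
\[
\textbf{(big)}\ \begin{cases}
\bullet\ p\ge5,\ p\nmid D_K,\ \cO\text{ is unramified, and }\bar\rho(G_\Q)\supset\SL_2(k);\\
\bullet\ \textbf{(Tam}_v\textbf{)}\text{ holds for all }v\nmid p,\text{ and }H^0(K_v,\bar T'')=0\text{ for }v\mid p.
\end{cases}
\]
Let $\mathcal H_m(f)$ be the set of forms $g\equiv f\pmod{p^m}$ with coefficients in $\cO$ which satisfy \textbf{(big)}. We say that $g$ has \emph{the same local terms} as $f$ if $d_v(g)=d_v(f)$ for all split $v\nmid p$.

\begin{theorem}\label{thm:converse}
There are signs $\varepsilon_1,\dots,\varepsilon_d$ and a matrix $B_f\in\cA$ with $\X(f)\cong\coker B_f$ such that the following hold for every $m\ge1$.
\begin{enumerate}[(i)]
\item If $g\in\mathcal H_m(f)$, then $\X(g)\cong\coker B$ for some $B\in B_f+p^m\cA$.
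\item Conversely, let $B\in B_f+p^m\cA$ and $e\ge1$. There are infinitely many $g\in\mathcal H_m(f)$, with the same weight and the same local terms as $f$, such that $\X(g)/\m^e\cong(\coker B)/\m^e$. The level of each $g$ is $N$ times a product of distinct primes $\ell\nmid N$ which split in $K$ and satisfy $\ell\not\equiv\pm1\pmod p$.
\item If $\coker B$ has rank one and finite torsion, then in (ii) we may require that $\X(g)\cong\coker B$.
\end{enumerate}
\end{theorem}

Put $\cO_j=\cO/p^j$ and $T_j=T/p^j$. Given $n\ge1$, put $L=K_n$, $G=\Gal(L/\Q)$ and $\Lambda_n=\cO_n[\Gal(L/K)]$. Fix a complex conjugation $\tau$ and a generator $a_0$ of $\F_p^\times$. Let $\ad$ be the module of trace zero endomorphisms of $\bar T$. All lifts of $\bar\rho$ are required to have determinant $\chi$.

\begin{lemma}\label{lem:image}
Let $\rho:G_\Q\to\GL_2(\cO_j)$ lift $\bar\rho$, and put $H=G_L\cap\ker\rho$.
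\begin{enumerate}[(i)]
\item The image of $\rho$ contains $\SL_2(\cO_j)$, and $G_\Q/H=\rho(G_\Q)\times G$.
\item The modules $W=\bar T,\Sym,\ad$ are simple and pairwise non-isomorphic over $\F_p[G_L]$, and $\F_p[G_L]\to\mathrm{End}_k(W)$ is onto. In particular, if $\mathcal U$ is a finite-dimensional $k$-space, a $G_L$-stable subgroup of $\Hom_k(\mathcal U,W)$ with no common kernel is the whole group.
\item Restriction to $H$ is injective on $H^1(\Q,\ad)$, on $H^1(\Q,\Sym)$, and on $H^1(F,\bar T\otimes U)$ for any $F\subset L$ and any $k[G]$-module $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
The three modules are absolutely irreducible over $\SL_2(k)$ with field of traces $k$, which gives the surjectivity in (ii) for $\F_p[\SL_2(k)]$. For $j\geq2$, the kernel of $\SL_2(\cO_j)\to\SL_2(k)$ has Frattini quotient $\ad$, and $\SL_2(\cO_2)\to\SL_2(k)$ is not split since $p\ge5$. It follows that $\SL_2(\cO_j)$ is perfect and lies in the image of $\rho$. As $G$ is solvable and $L\cap\Q(\mu_{p^j})=\Q$, we get (i). So $G_\Q/H$ has a central element, trivial on $L$, which acts on the three modules by the distinct scalars $a_0,a_0^2,1$. This proves (ii), and by inflation-restriction it proves (iii) except for $\ad$. For $\ad$, the non-splitting shows that $H^1(\SL_2(\cO_j),\ad)=H^1(\SL_2(k),\ad)$. This is zero if $k\ne\F_5$ \cite[Lemma 2.48]{DDT}, and has no $\GL_2(\F_5)$-invariants if $k=\F_5$ \cite[Lemma 1.2]{Fla}. Hence $H^1(G_\Q/H,\ad)=0$.
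\end{proof}

\subsection{Alternating presentations}

For $K\subset F\subset L$, define $\Sel(F,T_j)$ by the unramified conditions outside $p$ and by the images of $H^1(F_w,T_j')$ above $p$. These conditions are self-dual for the local Tate pairing, which is symmetric. By the second part of \textbf{(big)}, they are the preimages of the conditions defining $\Sel(K_\infty,A)$. Hence $\Sel(L,T_n)$ is dual to $\X(f)\otimes\Lambda_n$, and its $\m$-torsion is $\Sel(K,\bar T)$. Let $\varepsilon_1,\dots,\varepsilon_d$ be the eigenvalues of $\tau$ on $\Sel(K,\bar T)$.

Following \cite{BD}, call a prime $q\nmid Np$ \emph{admissible} if it is inert in $K$, if $q^2\not\equiv1\pmod p$, and if $\mathrm{Frob}_q$ acts on $T_n$ as $\pm\diag(q,1)$. Then $q$ splits completely in $L/K$, and $T_n=\cO_n\oplus\cO_n(1)$ over $K_q$. Accordingly $H^1(K_q,T_n)$ is the sum of an unramified and an \emph{ordinary} part. These are isotropic, dual to each other and free of rank one. Call a set $Q$ of admissible primes \emph{good} if
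\[
\Sel(K,\bar T)\to\bigoplus_{q\in Q}H^1_\ur(K_q,\bar T)
\]
is bijective.

Good sets exist outside any finite set of primes. Indeed, let $s$ be a non-zero eigenclass of sign $\varepsilon$. It descends to $\Q$ after twisting by the character of $\Gal(K/\Q)$ with sign $\varepsilon$. Take $\sigma_0\in G_\Q$ of pro-order prime to $p$ which maps to $\tau\in G$ and has $\bar\rho(\sigma_0)=\varepsilon\diag(a_0,1)$. By Lemma \ref{lem:image}, $s(H)=\bar T$. So Chebotarev's theorem gives admissible primes, with Frobenius in $H\sigma_0$, at which $s$ is non-zero. The kernel of localization at such a prime is $\tau$-stable, and we repeat. The argument works for two congruent forms at once, because an element of order prime to $p$ with scalar reduction is scalar in every lift.

For a good set $Q$, put $P=P_Q=\bigoplus_{w\mid Q}H^1_\ur(L_w,T_n)$. This is a projective $\cO_n[G]$-module, and it has a $\Lambda_n$-basis $e_1,\dots,e_d$ with $\tau e_i=\varepsilon_ie_i$. We identify the sum of the ordinary parts with $P^\vee=\Hom_\cO(P,\cO_n)$. Let $\Sel^Q$ be obtained from $\Sel(L,T_n)$ by dropping the conditions at $Q$.

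\begin{proposition}\label{prop:form}
Localization identifies $\Sel^Q$ with the graph in $P\oplus P^\vee$ of a $G$-invariant alternating form $b_Q:P\to P^\vee$, whose radical is $\Sel(L,T_n)$. Up to $G$-isomorphism, $(P_Q,b_Q)$ is independent of $Q$.
\end{proposition}
\begin{proof}
A residual Selmer class over $K$ with ordinary conditions at $Q$ is, by reciprocity, orthogonal at $Q$ to $\Sel(K,\bar T)$. As $Q$ is good, it is trivial at $Q$ and hence zero. Taking $\m$-torsion, we see that the Selmer group of $T_j$ over $L$ with ordinary conditions at $Q$ vanishes for all $j\le n$. So $\Sel^Q\to P$ is injective. By Poitou--Tate duality, the image of $\Sel^Q$ in $P\oplus P^\vee$ is its own orthogonal complement. It therefore has the order of $P$, and is the graph of an alternating form.

To compare two good sets $Q$ and $Q'$, we may assume that they are disjoint. By the same argument, the image of $\Sel^{Q\cup Q'}$ in $P\oplus P^\vee\oplus P'\oplus P'^\vee$ is an isotropic graph over $P\oplus P'^\vee$. So it consists of the elements
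\[
(u,\ \alpha u-U^t\xi,\ Uu+\beta\xi,\ \xi),\qquad u\in P,\ \xi\in P'^\vee,
\]
where $\alpha=b_Q$ and $\beta$ are alternating and all maps are $G$-equivariant. The elements of $P[\m]$ come from $\Sel(K,\bar T)$. Hence $\alpha$ kills $P[\m]$ and $U$ is injective on it. Thus $U$ is an isomorphism, which we use to identify $P'$ with $P$, and $\beta\alpha$ is nilpotent. Setting the second coordinate equal to zero gives
\[
b_{Q'}=\alpha(1+\beta\alpha)^{-1}=R^t\alpha R,\qquad R=(1+\beta\alpha)^{-1/2}.\qedhere
\]
\end{proof}

The rule $B_{ij}=\sum_{\sigma\in\Gal(L/K)}b(e_i,\sigma\tau e_j)\sigma$ identifies the $G$-invariant alternating forms $b$ on $P$ with the reductions over $\Lambda_n$ of the matrices in $\cA$. The dual of the radical of $b$ is the cokernel of its matrix. For each $n$, choose $B_n\in\cA$ representing $b_Q$. By Proposition \ref{prop:form}, it represents $b_Q$ in a suitable basis for every good $Q$. By compactness, $B_n$ converges along an infinite set $\mathcal N$ of integers to some $B_f\in\cA$. The modules $\X(f)$ and $\coker B_f$ are isomorphic modulo every power of $\m$. The sets of such isomorphisms are finite, so $\X(f)\cong\coker B_f$.

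\begin{proof}[Proof of Theorem \ref{thm:converse}(i)]
For $n\in\mathcal N$ with $n\ge m$, choose $Q$ good for both $f$ and $g$. Modulo $p^m$, the graph of $b_Q$ is the relaxed Selmer group of $T_m$, so it is the same for the two forms. Thus the form attached to $g$ is represented by a matrix in $B_n+p^m\cA$. A limit point $B$ of these matrices has the required property.
\end{proof}

\subsection{Auxiliary primes}

Fix a good set $Q$. Since $P$ is projective, Shapiro's lemma gives
\begin{equation}\label{eq:shapiro}
H^1(F,T_j\otimes P^\vee)=\Hom_G\bigl(P,H^1(L\otimes F,T_j)\bigr)\qquad(F=\Q\text{ or }\Q_v,\ j\le n).
\end{equation}
Let $x$ be a cocycle representing the map $P\cong\Sel^Q\subset H^1(L,T_n)$, and $\bar x$ its reduction. Since $P$ is $\cO_n$-free, $\bar x$ is injective on $\bar P=P/p$. With $H$ as in Lemma \ref{lem:image}, for any lift of $\bar\rho$, it follows that
\begin{equation}\label{eq:onto}
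\bar x(H)=\bar T\otimes\bar P^\vee.
\end{equation}

A \emph{pair modulo $p^j$}, over $\Q$ or $\Q_v$, consists of a lift $\rho$ of $\bar\rho$ to $\cO_j$ and a cocycle with values in $\rho\otimes P^\vee$ which lifts $\bar x$. We view it as an affine action on $\cO_j^2\otimes P^\vee$. Two pairs are \emph{equivalent} if they are conjugate by an element of $(\cO_j^2\otimes P^\vee)\rtimes\SL_2(\cO_j)$ which is trivial modulo $p$. The lifts of a pair from $p^j$ to $p^{j+1}$, if there are any, form a torsor under the $1$-cocycles in
\[
\cE=(\bar T\otimes\bar P^\vee)\oplus\ad,\qquad\sigma(y,h)=(\sigma y-{}^\sigma h\,\bar x(\sigma),\ {}^\sigma h).
\]
Cohomologous cocycles give equivalent lifts. The Cartier dual of $\cE$ is
\[
\cE^D=(\bar T\otimes\bar P)\oplus\Sym,\qquad\sigma(z,s)=(\sigma z,\ \sigma s+\bar x(\sigma)\cdot\sigma z).
\]
Here the dot contracts $\bar P^\vee$ with $\bar P$ and multiplies in the symmetric algebra, and $h\in\ad$ pairs with $tt'\in\Sym$ to give $\det(ht,t')$.

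For a symmetric $G$-map $\theta:\bar P^\vee\to\bar P$, expanding $\bar x(\sigma\sigma')$ shows that
\[
\phi_\theta=(\theta\bar x,\ \tfrac12\bar x\cdot\theta\bar x)
\]
is a cocycle in $\cE^D$. On a subgroup where $\bar x$ is the coboundary of $u$, it is the coboundary of $(\theta u,-\frac12u\cdot\theta u)$. Let $\cK\subset H^1(\Q,\cE^D)$ be the space of the classes of the $\phi_\theta$. The next lemma is the reason why the alternating property is the only constraint on $b_Q$.

\begin{lemma}\label{lem:key}
Let $\phi=(z,s)$ be a cocycle of $G_\Q$ in $\cE^D$. Let $H'\subset H$ be an open normal subgroup of $G_\Q$ on which $\bar x$ and $z$ vanish, such that $H/H'$ is abelian and has no $G_L$-subquotient isomorphic to $\Sym$. If $s$ vanishes on $H'$, then the class of $\phi$ lies in $\cK$.
\end{lemma}
\begin{proof}
For $\sigma,\sigma'\in H$ we have $s(\sigma\sigma')=s(\sigma)+s(\sigma')+\bar x(\sigma)\cdot z(\sigma')$. As $\phi|_H$ factors through an abelian group,
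\[
\bar x(\sigma)\cdot z(\sigma')=\bar x(\sigma')\cdot z(\sigma).
\]
If $\bar x(\sigma)=0$, then \eqref{eq:onto} forces $z(\sigma)=0$. So $z|_H$ is the composite of $\bar x|_H$ with an additive $G_\Q$-map $\bar T\otimes\bar P^\vee\to\bar T\otimes\bar P$. By Lemma \ref{lem:image}(ii), this map is $1\otimes\theta$ for a $k$-linear $G$-map $\theta$. The displayed identity says that $\theta$ is symmetric. After subtracting $\phi_\theta$ and a coboundary, Lemma \ref{lem:image}(iii) allows us to assume that $z=0$. Then $s$ is a cocycle in $\Sym$ which vanishes on $H'$, and hence on $H$. By the same lemma it is a coboundary.
\end{proof}

Call $\ell$ \emph{auxiliary} for a lift $\rho$ if it splits completely in $L$, if $\ell\not\equiv\pm1\pmod p$, and if $\rho$ is unramified at $\ell$ with $\rho(\mathrm{Frob}_\ell)$ conjugate to $-\diag(\ell,1)$. The minus sign ensures that $H^*(\Q_\ell,\bar T)=0$. Hence the classes in $\cK$ are trivial at $\ell$, and
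\[
H^1(\Q_\ell,\cE)=H^1(\Q_\ell,\ad)=H^1(\Q_\ell,k)\oplus N_\ell,\qquad N_\ell=H^1(\Q_\ell,k(1)).
\]
Both summands are lines, and the first is the unramified subgroup. Let $\pi_\ell$ be the projection to the first summand, identified with $k$ by evaluation at Frobenius. A representation of $G_{\Q_\ell}$ is \emph{special} if it is conjugate to the unramified quadratic twist of $\left(\begin{smallmatrix}\chi&*\\0&1\end{smallmatrix}\right)$. Special representations have special lifts, by Kummer theory, and twisting by $N_\ell$ preserves them.

\begin{proposition}\label{prop:doubling}
Let $\rho$ be a lift of $\bar\rho$ to some $\cO_j$. Let $S$ be a finite set of primes containing $p$, outside which $\rho$, $L$ and $\bar x$ are unramified. Let $\zeta\in\bigoplus_{v\in S}H^1(\Q_v,\cE)$ be orthogonal to $\cK$. Then there are two arbitrarily large auxiliary primes for $\rho$, and a class in $H^1(\Q,\cE)$ which restricts to $\zeta$ on $S$, restricts to a non-zero element of $N_\ell$ at these two primes, and is unramified elsewhere. The same holds for $\ad$ in place of $\cE$, with no condition on $\zeta$.
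\end{proposition}
\begin{proof}
The proof for $\ad$ is obtained by replacing $P$ by $0$.

\emph{Step 1.} Let $h_i\in H^1(\Q,\ad)$ be finitely many linearly independent classes, and let $a_i\in k$. We claim that there are infinitely many auxiliary $\ell$ with $\pi_\ell(h_i)=a_i$ for all $i$, for which some $\eta\in H^1(\Q_{S\cup\{\ell\}}/\Q,\cE)$ is ramified at $\ell$ and restricts to $\zeta$ on $S$.

Choose $\sigma_1\in G_L$ with $\rho(\sigma_1)=-\diag([a_0],1)$, where $[a_0]$ is the Teichm\"uller lift. By Lemma \ref{lem:image}, we may multiply it by an element of $H$ so that the $h_i(\sigma_1)$ have the prescribed diagonal components. Put $\cV=H^1(\Q_S/\Q,\cE^D)$. Let $H'\subset H$ be the common kernel of $\bar x$, of the $h_i$, and of the first components of the classes in $\cV$. By Lemmas \ref{lem:key} and \ref{lem:image}(ii), the evaluation map
\[
H'\to\Hom_k(\cV/\cK,\Sym)
\]
is onto. The space $\cE^D/(\sigma_1-1)$ is a line, which we identify with $k$, and $\Sym$ maps onto it. For $\sigma\in H'\sigma_1$ we obtain a linear form $\phi\mapsto\phi(\sigma)$ on $\cV$. It kills $\cK$, because $\sigma-1$ is invertible on $\bar T\otimes\bar P^\vee$. By the surjectivity above, every linear form on $\cV/\cK$ arises in this way.

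Choose $\sigma$ giving the form $\sum_{v\in S}\langle\zeta_v,\cdot\rangle_v$. Choose $\ell$ with Frobenius $\sigma$ in a sufficiently large finite extension. Since $N_\ell$ is dual to $H^1_\ur(\Q_\ell,\cE^D)=\cE^D/(\sigma-1)$, there is a non-zero $\zeta_\ell\in N_\ell$ such that $(\zeta,\zeta_\ell)$ is orthogonal to $\cV$. By Poitou--Tate duality, some $\eta$ restricts to $\zeta$ on $S$ and to $\zeta_\ell$ modulo unramified classes at $\ell$. This proves the claim.

\emph{Step 2.} Step 1 does not control $\pi_\ell(\eta)$, so we prepare for each of its possible values. Choose distinct primes $\ell_a$ and classes $\eta_a$ as in Step 1, one for each $a\in k$. The images $h_a\in H^1(\Q,\ad)$ are independent, since only $h_a$ is ramified at $\ell_a$. Add the $\ell_a$ to $S$, and extend $\zeta$ by $-\eta_a|_{G_{\Q_{\ell_a}}}$ at $\ell_a$. It remains orthogonal to $\cK$. Apply Step 1 once more, requiring that $\pi_\ell(h_a)=a$ for all $a$, to obtain $\ell$ and $\eta$. For $a=-\pi_\ell(\eta)$, the class $\frac12(\eta+\eta_a)$ and the primes $\ell,\ell_a$ have the required properties.
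\end{proof}

\subsection{Deforming the alternating form}

Let $S_0$ consist of $Q$ and the primes dividing $NpD_K$, and suppose that $n>m$. Let $b'$ be a $G$-invariant alternating form on $P$ with $b'\in b_Q+p^m\Hom_G(P,P^\vee)$. For $v\in S_0\setminus Q$, put $y_v=x|_{G_{\Q_v}}$. For $q\in Q$, use \eqref{eq:shapiro} to choose local cocycles $y_q\equiv x\pmod{p^m}$ which together represent $(\mathrm{id},b'):P\to P\oplus P^\vee$. The local conditions are isotropic and $b'$ is alternating, so
\begin{equation}\label{eq:isotropy}
\sum_{v\in S_0}\sum_{w\mid v}\langle y_v(u),y_v(u')\rangle_w=0\qquad(u,u'\in P).
\end{equation}

\begin{proposition}\label{prop:deform}
There is a pair $(\rho,x')$ modulo $p^n$ over $\Q$ which is congruent to $(\rho_f,x)$ modulo $p^m$ and is equivalent to $(\rho_f,y_v)$ at every $v\in S_0$. Outside $S_0$ it is ramified only at auxiliary primes for $\bar\rho$, where $\rho$ is special. These primes may be taken arbitrarily large, and $\rho$ is ramified at one of them at least.
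\end{proposition}
\begin{proof}
We construct pairs with these local properties modulo $p^j$ for $m\le j\le n$, starting with $(\rho_f,x)$ modulo $p^m$. Suppose that we have one modulo $p^j$. At each prime it has a local lift with the required property. By Lemma \ref{lem:image}(iii) and Chebotarev's theorem, an everywhere locally trivial class in $H^1(\Q,\Sym)$ or $H^1(\Q,\bar T\otimes\bar P)$ is zero. By duality, the same holds for $H^2(\Q,\ad)$ and $H^2(\Q,\bar T\otimes\bar P^\vee)$.

So the representation has a global lift modulo $p^{j+1}$. We apply Proposition \ref{prop:doubling} for $\ad$ to this lift and to its differences from the required local lifts. After twisting, we get a lift $\rho$ with all the required local properties, ramified at two new auxiliary primes.

Next, the cocycle lifts locally everywhere to $\rho\otimes P^\vee$, so it has a global lift $\tilde x$. Let $S\supset S_0$ contain all primes where $\rho$ or $\tilde x$ is ramified. For $v\in S$, write the required local lift as $\tilde x+p^j\zeta_v$, where $\zeta_v$ is a cocycle in $\bar T\otimes\bar P^\vee\subset\cE$. These local lifts satisfy \eqref{eq:isotropy} modulo $p^{j+1}$ with $S$ in place of $S_0$, since outside $S_0$ they are unramified or trivial in cohomology. The global cocycle $\tilde x$ satisfies the same identity, by reciprocity. Subtracting, and using $2j\ge j+1$, we find that
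\[
\beta(u,u')=\sum_{v\in S}\sum_{w\mid v}\langle\zeta_v(u),\bar x(u')\rangle_w
\]
is an alternating form on $\bar P$.

Now let $\theta\in(\bar P\otimes\bar P)^G$ be symmetric. Since $\bar P\otimes\bar P$ is projective and $p$ is odd, $\theta$ is the norm of a symmetric tensor $\theta_0$. The projection formula gives
\[
\sum_{v\in S}\langle\zeta_v,\phi_\theta\rangle_v=\sum_{v\in S}\langle\zeta_v,\theta\bar x\rangle_v=\beta(\theta_0)=0.
\]
So $\zeta$ is orthogonal to $\cK$. Twisting $(\rho,\tilde x)$ by the class given by Proposition \ref{prop:doubling} completes the induction.
\end{proof}

It remains to lift $\rho$ to characteristic zero. This is Ramakrishna's argument, which we recall in order to control the new primes.

\begin{proposition}\label{prop:lift}
If $n$ is large enough in terms of $f$, then the representation $\rho$ of Proposition \ref{prop:deform} is $\rho_g\bmod p^n$ for some $g\in\mathcal H_m(f)$ with the weight, local terms and level described in Theorem \ref{thm:converse}(ii).
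\end{proposition}
\begin{proof}
For $v\mid Np$, consider the generic fibre of the framed deformation ring at $v$ with determinant $\chi$. At $p$ we take crystalline deformations with the Hodge--Tate weights of $V$. It is smooth at $\rho_f$. Its dimension there is $3$ for $v\mid N$, because $H^2(\Q_v,\mathrm{ad}^0V)=0$ by genericity of the local component of $f$, and is $4$ for $v=p$ \cite[Theorem 3.3.8]{Kis}. By \cite[\S4]{FKP}, there are an arbitrarily small compact neighbourhood $\mathcal C_v$ of this point among the $\cO$-points, an integer $n_0$, and a subspace $N_v\subset H^1(\Q_v,\ad)$ with the following properties. The dimension of $N_v$ is $\dim H^0(\Q_v,\ad)$, plus one if $v=p$. For $j\ge n_0$, the set $\mathcal C_v\bmod p^{j+1}$ is stable under twisting by cocycles with class in $N_v$.

We take $\mathcal C_p$ so small that its members are ordinary. For $v\mid N$, the inertial type and the rank of the monodromy are constant near a smooth point. So we may assume that the members of $\mathcal C_v$ agree with $\rho_f$ on inertia, up to conjugation by a matrix congruent to $1$ modulo $p$. We then close each $\mathcal C_v$ under such conjugation. We require $n\ge n_0$ for all $v\mid Np$. At the auxiliary primes we use special lifts and the spaces $N_\ell$, and elsewhere we use unramified lifts.

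The conditions $N_v$ define a Selmer group in $H^1(\Q,\ad)$ and a dual Selmer group in $H^1(\Q,\Sym)$. As $\bar\rho$ is odd, the Greenberg--Wiles formula shows that they have the same dimension. Suppose that they contain non-zero classes $h$ and $\phi$. Lemma \ref{lem:image} gives an auxiliary prime $\ell$ for $\rho$ at which both are non-zero. Impose $N_\ell$ there. By reciprocity with $h$, a class in the new dual Selmer group is unramified at $\ell$, and hence trivial at $\ell$. So the dimension drops. After finitely many steps the dual Selmer group vanishes. By Poitou--Tate duality, $\rho$ then lifts successively modulo all powers of $p$, subject to the local conditions \cite{Ram}.

The limit is odd, finitely ramified, crystalline, ordinary and $p$-distinguished. By \cite{SW} it is $\rho_g$ for a form $g$ of weight $2r$, and its conductor gives the level of $g$. At the auxiliary primes, Frobenius has no eigenvalue $1$ on $\bar T$. At all other $v\nmid p$, the subspace $T^{I_v}/p$ of $\bar T$ is the same for $f$ and $g$. So the local terms agree, and $g$ satisfies \textbf{(big)} by \eqref{eq:Phi}.
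\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}(ii) and (iii)]
Take a large $n\in\mathcal N$ and a good set $Q$. In a basis where $b_Q$ has matrix $B_n$, let $b'$ be the form with matrix $B_n+B-B_f$. Propositions \ref{prop:deform} and \ref{prop:lift} give a form $g$ and a $G$-map $x':P\to H^1(L,T_g/p^n)$. Infinitely many $g$ arise, because their levels have arbitrarily large prime factors.

The local equivalences at $S_0$ respect the pairings, the unramified classes and the ordinary conditions. So $Q$ is good for $g$, and the classes $x'(u)$ satisfy the local conditions at $S_0\setminus Q$. They also satisfy them outside $S_0$, where they are unramified or the local cohomology vanishes. Their localizations at $Q$ form the graph of $b'$. Hence $b'$ is the form attached to $g$ by Proposition \ref{prop:form}, and
\[
\X(g)\otimes\Lambda_n\cong\coker(B_n+B-B_f)\otimes\Lambda_n .
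\]
As $B_n\to B_f$, this proves (ii). In (iii) the integer $d$ is odd, so $\X(g)$ has positive rank by (i), and Lemma \ref{lem:determinacy} applies.
\end{proof}

\begin{corollary}\label{cor:zero}
Suppose that $\X(f)$ has rank one and $\mu(f)=0$. For every $m$, there are infinitely many $g\in\mathcal H_m(f)$, with the same weight and local terms as $f$, such that $\X(g)$ has rank one and
\[
\mu(g)=\lambda(g)=0,\qquad \dim_k\X(g)[p]=c(g)=c(f)+\tfrac12\lambda(f).
\]
\end{corollary}
\begin{proof}
Combine Lemma \ref{lem:dense}, Theorem \ref{thm:converse}(iii), Theorem \ref{thm:lambda} and Corollary \ref{cor:finite}.
\end{proof}

\begin{example}
Let $f$ correspond to the curve $y^2+y=x^3+x^2-2x$, which has rank two and conductor and discriminant $389$. Let $K=\Q(\sqrt{-7})$ and $p=11$. Both $11$ and $389$ split in $K$, we have $a_{11}(f)=-4$, and $\bar\rho$ is surjective because the curve is semistable and $p\geq11$. So \textbf{(big)} holds. The module $\X(f)$ has rank one \cite[Theorem B]{How1} and $\mu(f)=0$ \cite[Theorem 4.5]{HL2}. Its $\Gamma$-coinvariants have rank at least two, so $\lambda(f)>0$.

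Corollary \ref{cor:zero} gives forms $g$ of weight two, congruent to $f$ modulo any given power of $11$ and with the same local terms, such that $\lambda(g)=0$. So the Greenberg--Vatsal formula fails in corank one, however deep the congruence. These forms are admissible in the sense of \cite{HL1,HL2}, and $\X(g)$ has a non-zero finite submodule. Thus the additional hypothesis in \cite[Theorem 5.1]{HL2} cannot be omitted.
\end{example}

\section{Relation to a question of Hatley--Lei}\label{sec:hida}

Assume now that $\bar\rho$ is absolutely irreducible and that all primes dividing $N$ split in $K$. Let $\mathbb I$ be the normalization of the branch of the Hida family through $f$. By a \emph{member} of the branch we mean a form of level $N$ and weight congruent to $2r$ modulo $2(p-1)$ whose ordinary stabilization lies on it. The filtered lattices $T_g$ of the members are specializations of a self-dual free $\mathbb I$-module $\mathcal T$ \cite[\S2]{How2}. Put $R=\mathbb I[[\Gamma]]$, and let $\Sigma_0$ consist of the primes dividing $N$. Let $\mathbf C$ be the analogue of $C^\str$ for $\mathcal T\otimes_{\mathbb I}R$. It is perfect of amplitude $[1,2]$ and specializes to the complexes $C^\str$ of the members.

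\begin{proposition}\label{prop:generic}
Suppose that $\X(f)$ has rank one and $\mu(f)=0$. Then $\lambda(g)$ takes its minimum value on all but finitely many members $g$ of the branch.
\end{proposition}
\begin{proof}
Let $\mathbf X$ be the cokernel of $\bigoplus_{v\in\Sigma_0}H^1(K_v,\mathcal T\otimes R)\to H^2(\mathbf C)$. The tame conductor is constant on the branch, so $\mathcal T^{I_v}$ spans $V_g^{I_v}$ for each member $g$. By Proposition \ref{prop:complexes}, $\mathbf X[1/p]$ specializes to $\X(g)[1/p]$, which has rank one by Theorem \ref{thm:mu}. Put $J=\Fitt_1(\mathbf X)$. Modulo the maximal ideal of $\mathbb I$, the module $\mathbf X$ has rank at most one. So $R/J$ is finite over $\mathbb I$, by Weierstrass preparation. Fitting ideals commute with base change, so its fibre at $g$ has dimension $\lambda(g)$. This dimension is at least $\rank_{\mathbb I}R/J$, with equality at all but finitely many points of $\operatorname{Spec}\mathbb I[1/p]$.
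\end{proof}

For an example of a jump, let $E$ be the curve $y^2=x^3-22^2x$, let $p=5$, and let $K=\Q(s)$ with $s=\sqrt{-7}$. The bad primes $2$ and $11$ split in $K$, and $a_5(E)=2$. We have the points
\[
P_1=\Bigl(-\frac{539}{25},\frac{2541}{125}\Bigr)\in E(\Q),\qquad P_2=\Bigl(\frac{242}{25},\frac{2904s}{125}\Bigr)\in E(K)^{\tau=-1}.
\]
As in \cite{BCLMN}, we locate the universal norms by computing a height.

\begin{lemma}\label{lem:height}
The anticyclotomic $5$-adic height pairing of $P_1$ and $P_2$ is non-zero.
\end{lemma}
\begin{proof}
The height vanishes on both eigenspaces of $\tau$. So it suffices to show that $P_3=2(P_1+P_2)$ has non-zero height. Put $u=3(4+3s)$ and $v=5(8-s)$. These are coprime and have odd norms. The addition and duplication formulae give
\[
x(P_1+P_2)=-\frac{22u^2}{v^2},\qquad x(P_3)=\frac{w^2}{u^2v^2(v^4-u^4)/22},\qquad w=\frac{u^4+v^4}2 .
\]
Since $v^2-u^2=22\cdot28(3-s)$, the denominator is integral. Since $2$ splits, $w$ is prime to $2$, and hence to $uv(v^4-u^4)$. So $P_3=(w^2/d^2,b/d^3)$ in lowest terms, up to a sign in the first coordinate. We have $5\mid d$, and $P_3$ has non-singular reduction everywhere because $w$ is prime to $22$.

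Put $l(z)=s^{-1}\log_5(z/\bar z)$. By \cite[\S2]{MST}, the height of $P_3$ is a non-zero multiple of $l(\sigma(t)/d)$, where $t=-x(P_3)/y(P_3)$ and $\sigma(t)\in t+t^3\Z_5[[t]]$ is the $5$-adic sigma function. As $b^2\equiv\pm w^6\pmod{25}$,
\[
l(\sigma(t)/d)\equiv l(w^2/b)\equiv-l(w)\equiv-4\,l(4+3s)\pmod{25}.
\]
Finally $(4+3s)^6\equiv(3-s)^3=-36(1+5s/9)\pmod{25}$. Hence $6\,l(4+3s)\equiv10/9\not\equiv0\pmod{25}$.
\end{proof}

\begin{theorem}\label{thm:jump}
Let $f$ correspond to $E$. For every member $g\ne f$ of its branch whose weight is $5$-adically close enough to $2$, the modules $\X(f)$ and $\X(g)$ have rank one, and $\lambda(g)<\lambda(f)$.
\end{theorem}
\begin{proof}
The branch has complex multiplication by $\Q(i)$. We may write $R=\Z_5[[w,t]]$, with $t=\gamma-1$ and with $f$ at $w=0$. For infinitely many characters of $\Gamma$ the Heegner point has a non-torsion component \cite{CV}, and the corresponding Selmer group then has corank one \cite[Theorem 3.2]{Nek2}. So $\X(f)$ has rank one. By the proof of Theorem \ref{thm:mu}, $\X(g)$ has odd rank for every member $g$.

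At the primes in $\Sigma_0$, inertia acts through a $2$-group without fixed vectors, so the local cohomology vanishes. Hence $\mathbf C$ is given by a square matrix $\mathbf B$, which has corank one by the previous paragraph. Since $R$ is factorial, its adjugate is $\Delta\,\mathbf e\,\mathbf e'^t$, where $\Delta\in R$, $\mathbf B\mathbf e=0$, and each of the vectors $\mathbf e,\mathbf e'$ has coprime entries. Moreover $\Delta(0,t)\ne0$.

For a member $g$ at $w=w_0$ close to $0$, the rank is therefore one, and $\lambda(g)$ is the number of common zeros, with multiplicity, of the entries of the adjugate in the disc $|t|<1$. For small $w_0$, the number of zeros of $\Delta(w_0,t)$ is that of $\Delta(0,t)$. The vectors $\mathbf e$ and $\mathbf e'$ vanish at only finitely many points $(w,t)$, as their entries generate ideals of height at least two. So it suffices to prove that $\mathbf e(0,0)=0$.

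The vector $\mathbf e(w,0)$ is a class in the Selmer group of $\mathcal T$ over $K$, which is torsion-free over $\Z_5[[w]]$. The $(-1)$-eigenspace of $\tau$ belongs to the family through the twist $y^2=x^3-154^2x$, whose members have root number $+1$. By Greenberg's theorem \cite{Gre}, almost all of them have non-zero central value, and hence finite Selmer group \cite[Theorem 14.2]{Kat}. So this eigenspace is zero, and $\mathbf e(0,0)\in H^1_f(\Q,V)$. The curve $E$ has analytic rank one \cite{Cre}, so this space is $\Q_5P_1$ by the theorems of Gross--Zagier and Kolyvagin.

On the other hand, $\mathbf e(0,0)$ lifts to the class $\mathbf e(0,t)$ over $K_\infty$. The anticyclotomic height pairing is computed by the obstruction to lifting modulo $t^2$ \cite[Chapter 11]{Nek}, so $\mathbf e(0,0)$ lies in its kernel. By Lemma \ref{lem:height}, $\mathbf e(0,0)=0$.
\end{proof}

\begin{remark}
Proposition \ref{prop:generic} confirms the constancy of $\lambda$ suggested in \cite[Remark 4.8]{HL2} up to finitely many exceptions. Theorem \ref{thm:jump} shows that constancy fails in the generality of the present paper. In this example the level is not squarefree and $p$ is inert in $K$, so it lies outside the admissibility hypotheses of \cite{HL2}.
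\end{remark}

\end{document}
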